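\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rhat}{\widehat{\R}^d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\title{Existence of optimal dual quantizers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Pag\`es and Wilbertz for optimal
dual quantization grids. It covers every norm, both compact and unbounded supports,
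the lower semi-continuity of the error, the size of optimal grids and the decrease of
the optimal error. Everything follows from two lemmas, each proved by extracting a
convergent sequence of barycentric weights. No linear programming duality, affine basis
or induction on the size of the grid is needed.
\end{abstract}

\bigskip
\noindent {\em Keywords: Dual quantization, Optimal grid, Barycentric weights,
Lower semi-continuity, Stationarity.}

\bigskip
\noindent {\em MSC 2020: 60E99, 65D32, 49J45}

\section{Introduction and motivation}\label{sec:intro}

To quantize a random vector $X$ of $\R^d$ is to replace it by a random vector
with values in a finite set $\Gamma$, called a grid. Regular quantization sends $X$ to its
nearest neighbour in $\Gamma$ (see~\cite{GL}). Dual quantization, developed by Pag\`es and
Wilbertz in~\cite{PW}, sends $X$ to a random point of $\Gamma$ whose conditional mean is $X$.
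The least $p$-th power error with which this can be done at a point $\xi$ is
\begin{equation}\label{eq:F}
F^p(\xi;\Gamma)=\min\Bigl\{\sum_{x\in\Gamma}\lambda_x\norm{\xi-x}^p:\
\lambda_x\ge0,\ \sum_{x\in\Gamma}\lambda_x=1,\ \sum_{x\in\Gamma}\lambda_x\,x=\xi\Bigr\}.
\end{equation}
The central existence result of~\cite{PW} (the two theorems of its Section~4) says that for
$p>1$ the mean error $\E\,F^p(X;\Gamma)$ has a minimizer among the grids of at most $n$
points, and that the minimum decreases to $0$ as $n$ grows. For unbounded $X$, the nearest
neighbour rule is used outside the convex hull of the grid. The full statements are
Theorems~\ref{thm:compact} and~\ref{thm:unbounded} below.

\medskip
The proof in~\cite{PW} controls the grid points that escape to infinity through the dual
of the linear program~\eqref{eq:F}. It obtains the strict decrease by induction on $n$, using
completion and exchange of affine bases and estimates inside a suitable simplex.
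Further arguments exclude degenerate grids in the unbounded case. The later accounts that we
know, \cite[Theorem~4]{PW2} and \cite[Theorem~1.1]{JP}, quote the result without a new proof.

\medskip
We work instead with the weights $\lambda$ of~\eqref{eq:F}, which lie in a compact set, and
make two observations.

\smallskip
-- At bounded cost, a grid point at distance $r$ has weight $O(r^{-p})$, so it
moves the barycentre by $O(r^{1-p})$. Points that escape to infinity can therefore be dropped
(Lemma~\ref{lem:limit}). This gives semi-continuity and existence.

\smallskip
-- If two systems of weights are close, the first contains almost all of the second, and
this common part can be moved to its own barycentre. Hence inserting a point $z$ of the convex hull
in the grid makes the error small near $z$ (Lemma~\ref{lem:insert}). This gives the
statements on size and strict decrease, in both settings.

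\medskip
The general plan (take limits of grids, apply Fatou's lemma, insert a point of the support)
is classical in regular quantization~\cite[Section~4]{GL} and is also that of~\cite{PW}. From~\cite{PW}
we also take the use of cubic grids and the idea of discarding the boundary of the limiting hull.
The half-space estimate in the proof of Theorem~\ref{thm:unbounded}$(b)$ is a one-sided variant
of its lemma on hyperplanes. Lemma~\ref{lem:insert} is related to the upper semi-continuity
of convex functions on polytopes, due to Gale, Klee and Rockafellar~\cite{GKR}, and a
comparison of weights by their smallest ratio appears in the proof of continuity of $F^p$
in~\cite{PW}. No result of these works is used in our proofs.

\medskip
Section~\ref{sec:defs} contains the definitions and the two lemmas, and
Section~\ref{sec:existence} the theorems. In the unbounded case, \cite{PW} states that the optimal
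error is decreasing, and its argument gives strict decrease for large $n$. We prove the same.
The Appendix, which is not needed for the proofs, shows by an example that strict decrease at
every level is false in that generality.

\bigskip
{\sc Notation:} $\bullet$ $\norm{\cdot}$ is an arbitrary norm on $\R^d$; distances and diameters
refer to it. The canonical inner product and its norm are $(\cdot|\cdot)$ and $|\cdot|_2$.

\noindent $\bullet$ A grid is a nonempty finite set $\Gamma\subset\R^d$, and $|\Gamma|$ is its size.

\noindent $\bullet$ $S=\supp(\Prob_X)$ is the support of the distribution of $X$.

\noindent $\bullet$ $\Rhat=\R^d\cup\{\infty\}$ is the one-point compactification of $\R^d$. For
$\gamma\in(\Rhat)^n$, $\Gamma_\gamma$ is the set of finite components of $\gamma$.

\noindent $\bullet$ A minimum over the empty set is $+\infty$. In particular all the errors below
are infinite for $\Gamma=\emptyset$.

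\section{The dual quantization error}\label{sec:defs}

Throughout, $p\in[1,+\infty)$ and $X\in L^p_{\R^d}(\Prob)$.

\subsection{Definitions}

A {\em splitting} of $\xi$ on $(x_1,\ldots,x_n)$ is a probability vector $\lambda$ such that
$\sum_i\lambda_ix_i=\xi$. Its {\em cost} is $\sum_i\lambda_i\norm{\xi-x_i}^p$. Thus
$F^p(\xi;\Gamma)$ is the least cost of a splitting of $\xi$ on any tuple listing the points of
$\Gamma$, with or without repetitions. When $\xi\in\conv\Gamma$ it is attained, by compactness.

\begin{definition}
$(a)$ The extended local error is
\[
\bar F^p(\xi;\Gamma)=
\begin{cases}
F^p(\xi;\Gamma)&\text{if }\xi\in\conv\Gamma,\\
\dist(\xi,\Gamma)^p&\text{otherwise.}
\end{cases}
\]
$(b)$ The mean error and the extended mean error of $\Gamma$ are
\[
d_p(X;\Gamma)=\bigl(\E\,F^p(X;\Gamma)\bigr)^{1/p},\qquad
\bar d_p(X;\Gamma)=\bigl(\E\,\bar F^p(X;\Gamma)\bigr)^{1/p}.
\]
$(c)$ Their infima over all grids with $|\Gamma|\le n$ are denoted by $d_{n,p}(X)$ and
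$\bar d_{n,p}(X)$. A grid with $|\Gamma|\le n$ that attains the infimum is called optimal at level $n$.
\end{definition}

Measurability in $\xi$ follows from Lemma~\ref{lem:limit} below. Directly from the definitions,
$F^p(\xi;\Gamma)$ does not increase when $\Gamma$ is enlarged, and
\[
\bar F^p(\xi;\Gamma)\ge\dist(\xi,\Gamma)^p\ \text{ on }\R^d,\qquad
F^p(\xi;\Gamma)\le(\diam\Gamma)^p\ \text{ on }\conv\Gamma .
\]
So $\bar d_p(X;\Gamma)$ is finite for every grid. Since $\conv\Gamma$ is closed, $d_p(X;\Gamma)$ is
finite if and only if $S\subset\conv\Gamma$, and then $d_p(X;\Gamma)=\bar d_p(X;\Gamma)$.

Consider the cubic grid $Q_m=(\frac1m\Z^d)\cap[-m,m]^d$. A point of $[-m,m]^d$ can be split on the
vertices of a cube of side $1/m$, and outside $[-m,m]^d$ we use $0\in Q_m$. With
$\delta=\diam[0,1]^d$, this gives
\begin{equation}\label{eq:cubic}
\bar d_p(X;Q_m)^p\le(\delta/m)^p+\E\bigl(\norm{X}^p\mathbf 1_{\{X\notin[-m,m]^d\}}\bigr)
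\longrightarrow0\quad\text{as }m\to\infty.
\end{equation}

\subsection{Removing and inserting grid points}

\begin{lemma}[Limits of grids]\label{lem:limit}
Let $\xi^k\to\xi$ in $\R^d$, and let $\gamma^k\in(\R^d)^n$ converge to $\gamma$ in $(\Rhat)^n$.
If $p>1$, or if $\gamma$ has no infinite component, then
\[
F^p(\xi;\Gamma_\gamma)\le\liminf_kF^p(\xi^k;\Gamma_{\gamma^k}).
\]
\end{lemma}

\begin{proof}
Write $\gamma^k=(x_i^k)$ and $\gamma=(x_i)$, and suppose that the right-hand side is finite. Pass to
a subsequence along which the costs $F^p(\xi^k;\Gamma_{\gamma^k})$ tend to it and are bounded by some
$C$, and optimal splittings $\lambda^k$ converge to a probability vector $\lambda$. If $x_i=\infty$, then
\[
\lambda_i^k\norm{x_i^k-\xi^k}\le C\norm{x_i^k-\xi^k}^{1-p}\longrightarrow0 .
\]
Hence $\lambda_i=0$, and the $i$-th term of the identity $\sum_j\lambda_j^k(x_j^k-\xi^k)=0$
disappears in the limit. So $\lambda$ is a splitting of $\xi$ on the finite components of $\gamma$.
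Its cost is the limit of $\sum_{j:\,x_j\ne\infty}\lambda_j^k\norm{\xi^k-x_j^k}^p$, which is part of
the cost of $\lambda^k$.
\end{proof}

\begin{lemma}[Insertion]\label{lem:insert}
Let $\Gamma$ be a grid and let $z\in(S\cap\conv\Gamma)\setminus\Gamma$. Then
\[
\bar d_p(X;\Gamma\cup\{z\})<\bar d_p(X;\Gamma).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\{x_1,\ldots,x_n\}$ and $\Gamma'=\Gamma\cup\{z\}$. The two grids have the same hull, so
$\bar F^p(\cdot\,;\Gamma')\le\bar F^p(\cdot\,;\Gamma)$ everywhere. Near $z$, the function
$\bar F^p(\cdot\,;\Gamma)\ge\dist(\cdot,\Gamma)^p$ is bounded away from $0$, and every neighbourhood
of $z$ has positive mass. It is therefore enough to show that $\bar F^p(\xi;\Gamma')\to0$ as $\xi\to z$.

Outside the hull, $\bar F^p(\xi;\Gamma')\le\norm{\xi-z}^p$. Now let $\xi^k\to z$ inside the hull, and let
$\lambda^k$ be a splitting of $\xi^k$ on $\Gamma$. Arguing along subsequences, we may assume that
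$\lambda^k\to\lambda$, which is a splitting of $z$. Set
\[
t_k=\min_{i:\,\lambda_i>0}\lambda_i^k/\lambda_i,\qquad\text{so that}\quad t_k\to1
\quad\text{and}\quad\lambda^k-t_k\lambda\ge0 .
\]
Put the weight $t_k$ on $z$ and the weight $\lambda_i^k-t_k\lambda_i$ on $x_i$. This is a splitting
of $\xi^k$ on $\Gamma'$, with cost at most
$\norm{\xi^k-z}^p+(1-t_k)(\diam\Gamma)^p\to0$.
\end{proof}

\section{Existence of optimal grids}\label{sec:existence}

\subsection{Compactly supported distributions}

\begin{thm}\label{thm:compact}
Assume that $S$ is compact, and let $n\ge d+1$.

\smallskip
\noindent $(a)$ For $p\ge1$, the function $\gamma\mapsto d_p(X;\Gamma_\gamma)$ is lower
semi-continuous on $(\R^d)^n$. For $p>1$, it attains its minimum.

\smallskip
\noindent $(b)$ Let $p>1$. If $|S|\ge n$, every optimal grid at level $n$ has exactly $n$ points.
One has $d_{n,p}(X)=0$ if and only if $|S|\le n$. If $d_{n,p}(X)>0$, then
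$d_{n+1,p}(X)<d_{n,p}(X)$. Finally, $d_{n,p}(X)\to0$ as $n\to\infty$.
\end{thm}

\begin{proof}
$(a)$ For $\gamma^k\to\gamma$ as in Lemma~\ref{lem:limit}, Fatou's lemma gives
\[
d_p(X;\Gamma_\gamma)\le\liminf_kd_p(X;\Gamma_{\gamma^k}).
\]
Taking $\gamma\in(\R^d)^n$ proves lower semi-continuity. Let $p>1$. Some simplex contains $S$, so
$d_{n,p}(X)<+\infty$. As $(\Rhat)^n$ is compact, we can choose a minimizing sequence $\gamma^k$
that converges there to some $\gamma$. Then $d_p(X;\Gamma_\gamma)\le d_{n,p}(X)$, so $\Gamma_\gamma$
is nonempty and optimal. Listing its points with repetitions gives a minimizer in $(\R^d)^n$.

\smallskip
\noindent $(b)$ Let $\Gamma$ be optimal at level $n$. Its error is finite, so $S\subset\conv\Gamma$.
There are two cases.

\smallskip
-- If $S\subset\Gamma$, then $|S|\le|\Gamma|\le n$ and $d_{n,p}(X)=0$.

\smallskip
-- If there is a point $z\in S\setminus\Gamma$, Lemma~\ref{lem:insert} gives
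$d_p(X;\Gamma\cup\{z\})<d_{n,p}(X)$. Hence $|\Gamma|=n$ and $0\le d_{n+1,p}(X)<d_{n,p}(X)$.

\smallskip
\noindent In both cases $|S|\ge n$ forces $|\Gamma|=n$. The error vanishes only in the first case,
where $|S|\le n$; conversely, if $|S|\le n$, the grid $S$ has error $0$. The convergence to $0$ follows
from~\eqref{eq:cubic}, since $S\subset\conv Q_m$ for large $m$.
\end{proof}

\subsection{Distributions with arbitrary support}

\begin{thm}\label{thm:unbounded}
Let $p>1$ and $X\in L^p_{\R^d}(\Prob)$. Assume that $\Prob_X$ is strongly continuous, that is,
it gives mass zero to every affine hyperplane.

\smallskip
\noindent $(a)$ For every $n\ge1$, the function $\gamma\mapsto\bar d_p(X;\Gamma_\gamma)$ is lower
semi-continuous on $(\R^d)^n$ and attains its minimum.

\smallskip
\noindent $(b)$ The sequence $\bar d_{n,p}(X)$ is non-increasing and tends to $0$. If $S$ has
nonempty interior, then for all large $n$ every optimal grid at level $n$ has exactly $n$ points, and
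$\bar d_{n+1,p}(X)<\bar d_{n,p}(X)$.
\end{thm}

\begin{proof}
We use twice the separation theorem for convex sets, in the form
\begin{equation}\label{eq:sep}
\xi\notin\inter\conv\Gamma\iff
\exists\,u,\ |u|_2=1,\ \text{ such that }(u|x-\xi)\le0\text{ for all }x\in\Gamma.
\end{equation}

\noindent $(a)$ Let $\gamma^k\in(\R^d)^n$ converge to $\gamma$ in $(\Rhat)^n$, and write
$\Gamma^k=\Gamma_{\gamma^k}$ and $\Gamma=\Gamma_\gamma$. We claim that, for almost every $\xi$ with respect to $\Prob_X$,
\[
\bar F^p(\xi;\Gamma)\le\liminf_k\bar F^p(\xi;\Gamma^k).
\]
The boundary of $\conv\Gamma$ lies in finitely many hyperplanes and is negligible. Two cases remain.

\smallskip
-- If $\xi\notin\conv\Gamma$, the left-hand side is $\dist(\xi,\Gamma)^p=\lim_k\dist(\xi,\Gamma^k)^p$,
and $\dist(\xi,\Gamma^k)^p\le\bar F^p(\xi;\Gamma^k)$.

\smallskip
-- If $\xi\in\inter\conv\Gamma$, then $\xi\in\conv\Gamma^k$ for large $k$. Otherwise~\eqref{eq:sep}
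would give unit vectors $u_k$ for infinitely many $\Gamma^k$, and a cluster point of these would
satisfy~\eqref{eq:sep} for $\Gamma$. So $\bar F^p=F^p$ on both sides, and Lemma~\ref{lem:limit} applies.

\smallskip
\noindent Fatou's lemma now gives $\bar d_p(X;\Gamma)\le\liminf_k\bar d_p(X;\Gamma^k)$. Semi-continuity
and attainment follow as in Theorem~\ref{thm:compact}$(a)$.

\smallskip
\noindent $(b)$ The sequence is non-increasing by definition and tends to $0$ by~\eqref{eq:cubic}.
Fix $\xi_0\in\inter S$, and $\kappa>0$ with $\norm{\cdot}\ge\kappa|\cdot|_2$. The function
$u\mapsto\E\,(u|X-\xi_0)_+$ is continuous and positive on the unit sphere, so it has a minimum
$\varepsilon>0$ there. If $\xi_0\notin\inter\conv\Gamma$, then~\eqref{eq:sep} gives a unit vector $u$ with
$\dist(X,\Gamma)\ge\kappa\,(u|X-\xi_0)_+$, whence $\bar d_p(X;\Gamma)\ge\kappa\varepsilon$.

Let $n$ be so large that $\bar d_{n,p}(X)<\kappa\varepsilon$, and let $\Gamma$ be optimal at level $n$.
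Then $S\cap\conv\Gamma$ is a neighbourhood of $\xi_0$, so it contains a point $z\notin\Gamma$. By
Lemma~\ref{lem:insert}, $\bar d_p(X;\Gamma\cup\{z\})<\bar d_{n,p}(X)$, which proves both assertions.
\end{proof}

\bigskip
\noindent {\sc Further comments:} The proof is complete. For the reader's convenience we recall,
following~\cite[Theorem~2]{PW}, why an optimal grid also solves the problem in its probabilistic form:
minimize $\E\norm{X-Y}^p$ over random vectors $Y$ with at most $n$ values and the stationarity property
$\E(Y|X)=X$, an independent uniform variable $U$ on $[0,1]$ being available.

If such a $Y$ takes its values in $\Gamma=\{x_1,\ldots,x_n\}$, the numbers $\Prob(Y=x_i|X)$ form almost
surely a splitting of $X$ with cost $\E(\norm{X-Y}^p|X)$. Hence $\E\norm{X-Y}^p\ge d_p(X;\Gamma)^p$.

Conversely, for $\xi\in\conv\Gamma$, an optimal splitting with minimal support is carried by affinely
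independent points. Otherwise one could move along an affine dependence, in a direction that does not
raise the cost, until a weight vanishes. Order the affinely independent subsets of $\Gamma$, and let
$\lambda(\xi)$ be the barycentric coordinates of $\xi$ in the first one that carries an optimal splitting.
This is a Borel function. Cut $[0,1]$ into consecutive intervals of lengths $\lambda_i(\xi)$, and let
$\mathcal J(\cdot,\xi)$ equal $x_i$ on the $i$-th one. Then $\E\,\mathcal J(U,\xi)=\xi$ on $\conv\Gamma$.
If $S\subset\conv\Gamma$, the vector $Y=\mathcal J(U,X)$ is stationary and
$\E\norm{X-Y}^p=d_p(X;\Gamma)^p$.

\small
\normalsize
\appendix
\section*{Appendix}

The following example shows that the restriction to large $n$ in Theorem~\ref{thm:unbounded}$(b)$
cannot be removed. We write $\xi=(\xi',\xi_3)\in\R^2\times\R$ and call $\xi_3$ the height of $\xi$.

\begin{prop}
Equip $\R^3$ with the norm $\norm{\xi}=\max(|\xi'|_2,|\xi_3|)$. There are an integer $n$ and a bounded
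random vector $X$, whose distribution is strongly continuous and has a support with nonempty interior, such that
$\bar d_{n+1,2}(X)=\bar d_{n,2}(X)$.
\end{prop}

\begin{proof}
{\em One cluster.} Let $R$ and $V$ be uniform on $[0,1]$, $\Theta$ uniform on the unit circle and
$\sigma$ a symmetric sign, all independent. Put $\rho=\min(2V,1)$ and $Z=R\,(\rho\Theta,\sigma)$. Then
$\norm{Z}=|Z_3|=R$, the height $Z_3$ is uniform on $[-1,1]$, and the support of $Z$ is a solid double cone.
Given $(\rho,\sigma)$, the vector $Z$ has a density on the surface of a circular cone, so its law charges no plane.

For $v\in\R^3$ we have $\norm{Z-v}\ge R+D$, where $D=-\sigma v_3$ if $\rho<1$ and
$D=\max(-\sigma v_3,-(\Theta|v'))$ if $\rho=1$. Since $t^2\ge R^2+2R(t-R)$ and $D$ is independent of $R$,
\begin{equation}\label{eq:sharp}
\E\norm{Z-v}^2\ge\tfrac13+\E D=\tfrac13+\tfrac14\,\E\,|\sigma v_3-(\Theta|v')|\ge\tfrac13+c\norm{v}
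\end{equation}
for some $c>0$, because the last expectation is a norm in $v$.

\smallskip
{\em The distribution.} Fix an integer $M\ge1+20/c$ and let $n=4M$. In the plane $\{\xi_3=0\}$, let $b_0=0$
and let $b_1,b_2,b_3$ form an equilateral triangle inscribed in the circle of radius $20$ about $0$. Choose
a group of $M$ distinct points of this plane within distance $1$ of each $b_l$. Call these points $a_1,\ldots,a_n$,
and let $\eta>0$ be their least mutual distance. Set $X=La_J+Z$, where $J$ is uniform on $\{1,\ldots,n\}$ and
independent of $Z$, and $L$ is large in terms of $n$, $c$ and $\eta$.

The grid $\{La_j\}$ has a negligible hull, so $\bar d_{n,2}(X)^2\le\frac13$. It remains to rule out a grid
$\Gamma$ with $|\Gamma|\le n+1$ and
\[
\sum_j\bigl(E_j-\tfrac13\bigr)<0,\qquad\text{where}\quad E_j=\E\,\bar F^2(La_j+Z;\Gamma).
\]

{\em Shape of such a grid.} As $E_j<n$, we have $\dist(La_j,\Gamma)\le\sqrt n+1$. So the nearest neighbours of
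$La_j+Z$ belong to the set $\Gamma_j$ of grid points within distance $r=\sqrt n+3$ of $La_j$. These sets are
nonempty and, for large $L$, disjoint. If $\Gamma_j=\{La_j+v_j\}$, then $E_j\ge\frac13+c\norm{v_j}$
by~\eqref{eq:sharp}. Hence one set $\Gamma_i$ has two points, the others have one, and $\Gamma$ is their union.

Let $w\in\Gamma_i$ maximize $|w_3|$. By symmetry we may assume $w_3\ge0$. With $g=\min(w_3,1)$ we have
$E_i\ge\E\,(R-w_3)_+^2\ge\frac13-g$, and so
\begin{equation}\label{eq:budget}
c\sum_{j\ne i}\norm{v_j}\le\sum_{j\ne i}\bigl(E_j-\tfrac13\bigr)<g .
\end{equation}
Thus $g>0$, and every grid point has height at most $Cg$, where $C=\max(r,1/c)$. By the choice of $M$, the
$l$-th group contains an index $j_l\ne i$ with $\norm{v_{j_l}}\le g/20$. Put $y_l=La_{j_l}+v_{j_l}$.

\smallskip
{\em The hull meets a central cluster.} Take $L\ge r$. The horizontal projection of the triangle
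$T=\conv\{y_1,y_2,y_3\}$ contains the disc of radius $8L$ about $0$, and $|w'|_2\le22L$. So the projection of
$T'=\frac45T+\frac15w$ contains the disc of radius $2L$ about $0$. Heights are at most $g/20$ on $T$ and at least
$g/5-g/25>3g/20$ on $T'$. By convexity, $\conv\Gamma$ contains every $\xi$ with
\[
|\xi'|_2\le2L\qquad\text{and}\qquad g/10\le\xi_3\le3g/20 .
\]
The point $\xi=La_{j_0}+Z$ satisfies these conditions with probability $g/40$. Since $y_0$ has height at most
$g/20$, any splitting of such a $\xi$ puts weight at least $1/(20C)$ on $\Gamma\setminus\{y_0\}$. These grid points are
at distance at least $\eta L-r-1$ from $\xi$, whereas $\dist(\xi,\Gamma)=\norm{Z-v_{j_0}}\le2$. Therefore
\[
E_{j_0}\ge\E\norm{Z-v_{j_0}}^2+\frac g{40}\Bigl(\frac{(\eta L-r-1)^2}{20C}-4\Bigr)>\tfrac13+g
\]
for large $L$. This contradicts~\eqref{eq:budget}, whose terms are nonnegative.
\end{proof}

\end{document}
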